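# Equilibrium States for Center Isometries by Counting Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Carrasco and Rodriguez-Hertz on equilibrium states for center isometries, including uniqueness, the four families of leaf measures, the product structure and the Gibbs property. All the measures are limits of weighted sums over intersection points of leaves, with weights chosen so that the product structure holds before passing to the limit. The proof works in class $\mathcal C^1$ and for every potential with the Bowen property. We also show that the SRB version of the theorem needs this property as a hypothesis.

## 1. Introduction and Main Results

Our subject is the main theorem of Carrasco and Rodriguez-Hertz [CRH, Theorem A]. We begin with the terminology. Let $f$ be a homeomorphism of a compact metric space $M$ and let $\varphi:M\to\mathbb R$ be a continuous potential. Write $D(x,\epsilon)$ for the open ball, and set
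$$S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j,\qquad D(x,\epsilon,n)=\{y: d(f^jx,f^jy)<\epsilon\text{ for }0\le j<n\}.$$
A set is *$(\epsilon,n)$-separated* if $y\notin D(x,\epsilon,n)$ for any two distinct points $x,y$ of it. The topological pressure is
$$P_{\rm top}(\varphi)=\lim_{\epsilon\to0}\liminf_{n\to\infty}\frac1n\log\sup\Big\{\sum_{y\in F}e^{S_n\varphi(y)}:F\text{ is }(\epsilon,n)\text{-separated}\Big\}.$$
This agrees with the other usual definitions [W, Theorem 9.4].

**Theorem (Variational principle [W, Theorem 9.10]).** *$P_{\rm top}(\varphi)$ is the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over the invariant Borel probabilities $\nu$.*

**Definition 1.1.** A measure attaining this supremum is an *equilibrium state*. The potential has the *Bowen property* if there are $\epsilon,K>0$ such that $|S_n\varphi(x)-S_n\varphi(y)|\le K$ for all $x$, all $n$ and all $y\in D(x,\epsilon,n)$.

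For Hölder potentials on hyperbolic attractors, existence and uniqueness of equilibrium states go back to Sinai, Ruelle and Bowen. The systems considered here also have a neutral direction. A diffeomorphism $f$ of a closed manifold $M$ is a *center isometry* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^s,E^u\ne0$, a continuous Riemannian metric and $\lambda<1$ such that
$$\|Df|E^s\|\le\lambda,\qquad \|Df^{-1}|E^u\|\le\lambda,\qquad Df|E^c\text{ is isometric}.$$
The bundles $E^s$, $E^c$, $E^u$, $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are then tangent to invariant continuous foliations $\mathcal F^\sigma=\{W^\sigma(x)\}_x$ with $\mathcal C^1$ leaves. Moreover $\mathcal F^c,\mathcal F^s$ subfoliate $\mathcal F^{cs}$, and $\mathcal F^c,\mathcal F^u$ subfoliate $\mathcal F^{cu}$. See [HPS] and [HHU, §7]. A foliation is *minimal* if all its leaves are dense.

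**Theorem A.** *Let $f$ be a $\mathcal C^1$ center isometry with $\mathcal F^u$ minimal. Let $\varphi$ be Hölder and constant on center leaves or, more generally, any continuous potential with the Bowen property. Put $P=P_{\rm top}(\varphi)$. There are an invariant probability $m$ and families $\{\mu^\sigma_x\}_{x\in M}$, $\sigma\in\{u,s,cu,cs\}$, with the following properties.*

1. *$m$ is the only equilibrium state of $\varphi$.*
2. *$\mu^\sigma_x$ is a Radon measure of full support on $W^\sigma(x)$, and it depends only on the leaf.*
3. *$f^{-1}_*\mu^\sigma_{fx}=e^{P-\varphi}\mu^\sigma_x$ for $\sigma=u,cu$, and $f^{-1}_*\mu^\sigma_{fx}=e^{\varphi-P}\mu^\sigma_x$ for $\sigma=s,cs$.*
4. *Let $\sigma\in\{u,s\}$, and let $\xi$ be a measurable partition refining $\mathcal F^\sigma$ with $\mu^\sigma_x(\xi(x))>0$ for $m$-a.e. $x$. Then the conditional measure $m^\xi_x$ is equivalent to $\mu^\sigma_x|\xi(x)$ for $m$-a.e. $x$.*
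5. *For small $\epsilon$ and every $x$, in local product coordinates on $D(x,\epsilon)$ the measure $m$ is equivalent to $\mu^u_x\times\mu^{cs}_x$ and to $\mu^s_x\times\mu^{cu}_x$. The densities are uniformly bounded away from $0$ and $\infty$.*
6. *For every small $\epsilon>0$ there are $a(\epsilon),b(\epsilon)>0$ such that, for all $x$ and $n\ge0$,*
$$a(\epsilon)\le\frac{m(D(x,\epsilon,n))}{e^{S_n\varphi(x)-nP}}\le b(\epsilon).$$

**Remark 1.2.** This contains [CRH, Theorem A], where $f$ is $\mathcal C^2$, both strong foliations are minimal, and $\varphi$ is Hölder and constant on center leaves. We have made three conventions explicit.

- Item 3 has the form used in the proofs of [CRH]. To have $\varphi$ evaluated at the image point instead, multiply $\mu^u,\mu^{cu}$ by $e^{-\varphi}$ and $\mu^s,\mu^{cs}$ by $e^{\varphi}$.
- The positivity in item 4 is necessary for the conclusion. It holds for all subordinate partitions, that is, whenever almost every atom contains an open subset of its leaf.
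- In item 6, $\epsilon$ has to be small. The upper bound fails for $\varphi=0$ and $\epsilon>\operatorname{diam}M$.

The companion statement for the SRB measure follows quickly.

**Theorem A′ (SRB case).** *Let $f$ be as in Theorem A and let $\varphi=-\log|\det Df|E^u|$. If $\varphi$ has the Bowen property, then $P=0$ and items 1–6 hold with $\mu^u_x$ equal to the volume of $W^u(x)$. If it does not, then no measure satisfies item 6.*

The corresponding result [CRH, Theorem A′] is stated without the Bowen property. The second alternative does occur, so item 6 of that statement needs this hypothesis.

**Theorem B.** *There is a $\mathcal C^\infty$ center isometry with minimal strong foliations for which $-\log|\det Df|E^u|$ does not have the Bowen property.*

**Comparison with other works.** In [CRH] the families $\mu^{cu},\mu^{cs}$ are obtained from leaf volume by the fixed point method of Margulis [Ma], which uses absolute continuity of the strong foliations. The authors then compute holonomy Jacobians, project along center plaques to get $\mu^u,\mu^s$, and glue local measures into $m$. For uniqueness they refer to Climenhaga, Pesin and Zelerowicz [CPZ]. That paper treats a wider class of maps by pushing forward reference measures built with Carathéodory dimension theory.

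Another route goes through specification. See [CRH2] for center isometries and Wang and Wu [WW] for entropy expansive flows. It is aimed at the invariant measure (items 1 and 6) rather than at the leaf measures.

Our proof uses none of these tools. We put a weight $w_n^+$ on one center-stable leaf and a weight $w_k^-$ on one unstable leaf. Each weight is spread over its whole leaf and is nearly constant on plaques. In a product box, $w_k^-w_n^+$ is therefore a product up to a bounded factor. This observation gives both the growth estimate needed to pass to the limit and the product structure of the limit. Uniqueness then follows from one inequality for the pressure. Beyond the invariant foliations and the variational principle, we use only textbook analysis and ergodic theory.

Several ingredients have precedents.

- Counting intersections to produce transverse measures goes back at least to Plante [Pl]. The closest construction we know is that of Killough and Putnam [KP], who obtain the measure of maximal entropy of a Smale space from heteroclinic points. See also the hitting measures of [UVYY] and the weighted densities of [PP].
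- Almost multiplicative partition sums come from Bowen [B].
- Ergodicity is proved by Hopf's argument, as in [CPZ].
- The uniqueness proof is a dual form of Bowen's argument that an ergodic Gibbs measure is the only equilibrium state. Ergodic averages also enter the uniqueness proofs in [WW] and [CTW].

The step that we have not seen elsewhere is the use of damped weights on entire leaves, which removes all boundary terms. The further results of [CRH], such as the Bernoulli property and the characterization by conditional measures, are not treated here.

**Organization of the article.** Section 2 collects elementary facts about the foliations. Section 3 constructs the measures. Section 4 proves uniqueness and completes the proof of Theorem A. Section 5 treats the SRB case, and the Appendix proves Theorem B.

## 2. The foliations of a center isometry

Passing to an equivalent metric affects none of the statements, so we take $E^s,E^c,E^u$ orthogonal. Let $d^\sigma$ be the intrinsic distance along $\mathcal F^\sigma$, with $d^\sigma=\infty$ for points on different leaves. Let $W^\sigma(x,R)$ be the open $d^\sigma$-disc of radius $R$. Then
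$$d^u(f^{-1}x,f^{-1}y)\le\lambda\, d^u(x,y),\qquad d^{cs}(fx,fy)\le d^{cs}(x,y).\tag{2.1}$$

**Notation.** For nonnegative numbers or measures, $A\asymp B$ means $C^{-1}B\le A\le CB$, with $C$ independent of the points and times involved. A subscript indicates a parameter on which $C$ may depend.

### 2.1. Product boxes

At small scales, the leaves of $\mathcal F^u$ and $\mathcal F^{cs}$ are uniformly $\mathcal C^1$-close to orthogonal affine subspaces. So we can fix $r>0$ and $N\in\mathbb N$ with two properties.

- Every leafwise disc of radius $2r$ is covered by $N$ discs of radius $r$.
- If $d(x,y)<r$, then $W^u(x,2r)\cap W^{cs}(y,2r)$ is a single point $[x,y]$. It depends continuously on $(x,y)$ and satisfies
$$d^u(x,[x,y])\le2d(x,y),\qquad d^{cs}(y,[x,y])\le 2d(x,y).\tag{2.2}$$

Leaves are length spaces, so by induction a disc of radius $(j+1)r$ is covered by $N^j$ discs of radius $r$. An unstable disc and a center-stable disc of radius $r$ meet at most once. Hence, with $\kappa=(\log N)/r$,
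$$\#\big(W^u(x,R)\cap W^{cs}(y,R')\big)\le e^{\kappa(R+R')}\quad\text{for all }x,y,R,R'.\tag{2.3}$$

Put $U_x=W^u(x,r/5)$ and $V_x=W^{cs}(x,r/5)$. The map $(a,b)\mapsto[b,a]$ is a homeomorphism from $U_x\times V_x$ onto an open set $B_x\supset D(x,r/10)$, with inverse $z\mapsto([x,z],[z,x])$. We call $B_x$ a *box* and identify it with $U_x\times V_x$. The *plaques* $U_x\times\{b\}$ and $\{a\}\times V_x$ are open in $W^u(b)$ and $W^{cs}(a)$ respectively. By (2.2), the point $z=(a,b)$ satisfies
$$d^{cs}(z,a)<r,\qquad d^u(z,b)<r.\tag{2.4}$$

Let $\epsilon_0=r/(10\max\|Df\|)$. If $d(x,y)<\epsilon_0$, then $f[x,y]$ lies in $W^u(fx,2r)\cap W^{cs}(fy,2r)$, so it equals $[fx,fy]$. By induction,
$$y\in D(x,\epsilon_0,n+1)\ \Longrightarrow\ f^n[x,y]=[f^nx,f^ny].\tag{2.5}$$

### 2.2. Minimality and distortion

**Lemma 2.1.** *For a center isometry, minimality of $\mathcal F^u$, topological mixing and minimality of $\mathcal F^s$ are equivalent. When they hold, for each $\epsilon>0$ there is $R(\epsilon)$ such that, for all $x,y$,*
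$$W^{cs}(x,R(\epsilon))\cap W^u(y,\epsilon)\ne\emptyset,\qquad W^u(x,R(\epsilon))\cap W^{cs}(y,\epsilon)\neq\emptyset.$$

*Proof.* Given $\delta>0$, compactness shows that in a minimal foliation all discs of sufficiently large radius are $\delta$-dense. Since $f^nW^u(x,\epsilon)\supset W^u(f^nx,\lambda^{-n}\epsilon)$, minimality of $\mathcal F^u$ implies mixing.

Conversely, assume mixing, and fix $x,y$ and $\epsilon<r$. For large $n$ the set $f^{-n}D(y,\epsilon)$ is $\epsilon$-dense, so it contains a point $z$ with $d(f^{-n}x,z)<\epsilon$. Then $f^n[f^{-n}x,z]\in W^u(x)\cap D(y,3\epsilon)$. Thus $\mathcal F^u$ is minimal.

The equivalence for $\mathcal F^s$ follows by considering $f^{-1}$. Minimality of $\mathcal F^s$ implies that of $\mathcal F^{cs}$. The last assertion now follows from the density of large discs and (2.2). ∎

**Lemma 2.2.** (a) *A Hölder potential that is constant on center leaves has the Bowen property.*

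(b) *If $\varphi$ has the Bowen property, then for each $R$ there is $K_R$ such that $|S_n\varphi(x)-S_n\varphi(y)|\le K_R$ whenever $d^{cs}(x,y)\le R$ or $d^u(f^nx,f^ny)\le R$.*

*Proof.* (a) Let $y\in D(x,\epsilon,n+1)$ with $\epsilon$ small, and let $z=[x,y]$. Since $\mathcal F^c$ and $\mathcal F^s$ are transverse inside $W^{cs}(y)$, there is $z'\in W^c(z)\cap W^s(y,1)$. Using (2.5), we have for $0\le j\le n$
$$d(f^jx,f^jz)\le2\epsilon\lambda^{n-j},\qquad\varphi(f^jz)=\varphi(f^jz'),\qquad d(f^jz',f^jy)\le\lambda^j.$$
So $|S_{n+1}\varphi(x)-S_{n+1}\varphi(y)|$ is bounded by two convergent geometric series.

(b) Cut a leafwise path from $x$ to $y$, or from $f^nx$ to $f^ny$, into boundedly many pieces shorter than the scale in Definition 1.1. By (2.1), the Bowen property applies to the orbit segments of the endpoints of each piece. ∎

## 3. Leaf measures and the invariant measure

**Standing hypotheses for Sections 3 and 4.** The map $f$ is a center isometry with $\mathcal F^u$ minimal, and $\varphi$ has the Bowen property.

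### 3.1. Weights on two leaves

Fix any $p\in M$ and put $c=\kappa+1$. For $n\ge0$ and $z\in M$ define
$$w_n^+(z)=\exp\big(S_n\varphi(z)-c\,d^{cs}(f^nz,p)\big),$$
$$w_n^-(z)=\exp\big(S_n\varphi(f^{-n}z)-c\,d^{u}(f^{-n}z,p)\big),$$
where $e^{-\infty}=0$. Thus $w_n^+$ is positive exactly on the leaf $f^{-n}W^{cs}(p)$, and $w_n^-$ is positive exactly on $f^nW^u(p)$. From the definitions,
$$w^+_{n+1}=e^{\varphi}\cdot (w_n^+\circ f),\qquad w^-_{n+1}\circ f=e^\varphi\, w_n^-.\tag{3.1}$$
By (2.1), Lemma 2.2(b) and the triangle inequality,
$$\begin{aligned}d^{cs}(y,z)\le R\ &\Longrightarrow\ w_n^+(y)\asymp_R w_n^+(z),\\ d^{u}(y,z)\le R\ &\Longrightarrow\ w_n^-(y)\asymp_R w_n^-(z).\end{aligned}\tag{3.2}$$
For a weight $w$ and a set $A$, write $w(A)=\sum_{z\in A}w(z)$. Put
$$u_n=w_n^+(U_p),\qquad v_n=w_n^-(V_p).$$

**Lemma 3.1.** *The numbers $u_n,v_n$ are positive and finite. For every $\epsilon>0$, not necessarily small,*
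$$w_n^+(W^u(x,\epsilon))\asymp_\epsilon u_n,\qquad w_n^-(W^{cs}(x,\epsilon))\asymp_\epsilon v_n.$$

*Proof.* The leaf $f^{-n}W^{cs}(p)$ meets $U_p$ by Lemma 2.1, so $u_n>0$. The set $f^nU_p$ lies in an unstable disc of some radius $R$. Grouping its points by the integer part $j$ of their $d^{cs}$-distance to $p$, we get from (2.3)
$$u_n\le e^{n\|\varphi\|_\infty}\sum_{j\ge0}e^{\kappa(R+j+1)-cj}<\infty.$$

Now let $U,U'$ be unstable discs of radii $\epsilon,\epsilon'$. For each $z\in U$, use Lemma 2.1 to choose $z'\in U'$ with $d^{cs}(z,z')<R(\epsilon')$. By (2.3), the map $z\mapsto z'$ is at most $e^{\kappa(\epsilon+R(\epsilon'))}$-to-one. By (3.2), it changes $w_n^+$ by a bounded factor. Hence $w_n^+(U)\le C(\epsilon,\epsilon')\,w_n^+(U')$. Taking $U_p$ as either disc gives the first comparison.

The proof for $w_n^-$ is the same with the two foliations exchanged. ∎

Put $w_{k,n}=w_k^-w_n^+$. This weight is carried by $f^kW^u(p)\cap f^{-n}W^{cs}(p)$. By (3.1),
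$$w_{k+1,n}\circ f=w_{k,n+1}.\tag{3.3}$$
By (2.4) and (3.2), in the coordinates of any box,
$$w_{k,n}(a,b)\asymp w_n^+(a)\,w_k^-(b).\tag{3.4}$$
The rest of the construction rests on these two formulas. The first shows that the total mass $w_{k,n}(M)$ depends only on $k+n$. We denote it by $Z_{k+n}$.

**Lemma 3.2.** *There is $P\in\mathbb R$ such that $u_n\asymp v_n\asymp Z_n\asymp e^{nP}$.*

*Proof.* Summing (3.4) over a box and using Lemma 3.1 gives $w_{k,n}(B_x)\asymp u_nv_k$. Finitely many boxes cover $M$, so
$$Z_{k+n}\asymp u_nv_k.$$
Setting either index equal to zero shows that $u_n\asymp Z_n\asymp v_n$. Therefore $C^{-1}Z_kZ_n\le Z_{k+n}\le CZ_kZ_n$ for some $C$. So $\log(CZ_n)$ is subadditive and $\log(Z_n/C)$ is superadditive. By Fekete's lemma, $P=\lim\frac1n\log Z_n$ exists and $Z_n/C\le e^{nP}\le CZ_n$. ∎

From now on $P$ denotes this number. It is identified with the pressure in Section 4.

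### 3.2. The measures and their product structure

Fix a Banach limit $\operatorname{LIM}$, that is, a positive shift-invariant linear functional on bounded real sequences with $\operatorname{LIM}1=1$. For $g$ continuous and compactly supported on $W^u(x)$, $W^{cs}(x)$ or $M$ respectively, define
$$\mu^u_x(g)=\operatorname*{LIM}_n\ e^{-nP}\sum_{z\in W^u(x)}g(z)\,w_n^+(z),$$
$$\mu^{cs}_x(g)=\operatorname*{LIM}_k\ e^{-kP}\sum_{z\in W^{cs}(x)}g(z)\,w_k^-(z),$$
$$\tilde m(g)=\operatorname*{LIM}_k\operatorname*{LIM}_n\ e^{-(k+n)P}\sum_{z\in M}g(z)\,w_{k,n}(z).$$
Here leaves carry their intrinsic topology. By Lemmas 3.1 and 3.2, the sums converge absolutely and the sequences are bounded. The three functionals are positive and linear, so they are Radon measures. The first two depend only on the leaf. Lemma 3.2 gives $\tilde m(M)>0$, and we put $m=\tilde m/\tilde m(M)$.

**Proposition 3.3.**

(a) *$\mu^\sigma_x(W^\sigma(x,\epsilon))\asymp_\epsilon1$ for $\sigma=u,cs$ and every $\epsilon>0$.*

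(b) *The measure $m$ is invariant, $f^{-1}_*\mu^u_{fx}=e^{P-\varphi}\mu^u_x$, and $f^{-1}_*\mu^{cs}_{fx}=e^{\varphi-P}\mu^{cs}_x$.*

(c) *In a box $B_x$, the holonomy $h(a)=(a,b)$ satisfies $h_*(\mu^u_x|U_x)\asymp\mu^u_b|(U_x\times\{b\})$.*

(d) *$m\asymp\mu^u_x\times\mu^{cs}_x$ on $B_x$. In particular, $m$ has full support.*

*Proof.* (a) Test the definitions on bump functions and apply Lemmas 3.1 and 3.2.

(b) By (3.1) and shift invariance,
$$\mu^u_{fx}(g)=\operatorname*{LIM}_n\ e^{-nP}\sum_{z\in W^u(x)}g(fz)\,e^{-\varphi(z)}w^+_{n+1}(z)=\mu^u_x(e^{P-\varphi}\,g\circ f).$$
In the same way, the second identity in (3.1) gives $\mu^{cs}_{fx}(g)=\mu^{cs}_x(e^{\varphi-P}g\circ f)$, and (3.3) gives $\tilde m(g\circ f)=\tilde m(g)$.

(c) By (2.4) and (3.2), $w_n^+\circ h\asymp w_n^+$. Inequalities pass to Banach limits.

(d) Let $\alpha\in C_c(U_x)$ and $\beta\in C_c(V_x)$ be nonnegative. By (3.4),
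$$\sum_{(a,b)\in B_x}\alpha(a)\beta(b)\,w_{k,n}(a,b)\asymp\Big(\sum_{a\in U_x}\alpha(a)w_n^+(a)\Big)\Big(\sum_{b\in V_x}\beta(b)w_k^-(b)\Big).$$
Multiplying by $e^{-(k+n)P}$ and taking both limits gives $m(\alpha\otimes\beta)\asymp\mu^u_x(\alpha)\,\mu^{cs}_x(\beta)$. By partitions of unity in each factor, every nonnegative $g\in C_c(B_x)$ is a uniform limit of finite sums of such products, supported in a fixed compact set. So the comparison holds for the measures. ∎

### 3.3. The Gibbs property and the conditional measures

**Proposition 3.4.** *For $0<\epsilon\le\epsilon_0$ we have $m(D(x,\epsilon,n))\asymp_\epsilon e^{S_n\varphi(x)-nP}$.*

*Proof.* Let $U_n(x,\delta)=f^{-n}W^u(f^nx,\delta)$. By Proposition 3.3(a),(b) and Lemma 2.2(b),
$$\mu^u_x(U_n(x,\delta))=\int_{W^u(f^nx,\delta)}e^{S_n\varphi\circ f^{-n}-nP}\,d\mu^u_{f^nx}\asymp_\delta e^{S_n\varphi(x)-nP}.\tag{3.5}$$
In the coordinates of $B_x$,
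$$U_n(x,\tfrac\epsilon5)\times W^{cs}(x,\tfrac\epsilon5)\ \subset\ D(x,\epsilon,n+1)\ \subset\ U_n(x,2\epsilon)\times W^{cs}(x,2\epsilon).$$
Indeed, if $z=(a,b)$ lies in the set on the left, then (2.1) and (2.2) give $d(f^jx,f^ja)<\epsilon/5$ and $d(f^ja,f^jz)<4\epsilon/5$ for $0\le j\le n$. The second inclusion follows from (2.2) and (2.5).

By (3.5) and Proposition 3.3(a),(d), both products have $m$-measure $\asymp_\epsilon e^{S_n\varphi(x)-nP}$. Replacing $n$ by $n+1$ in this expression changes it by a bounded factor. The remaining case $D(x,\epsilon,0)=M$ is trivial. ∎

**Proposition 3.5.** *Item 4 of Theorem A holds for $\sigma=u$.*

*Proof.* Cover $M$ by finitely many boxes. In this proof, a plaque means an unstable plaque of one of them. Each leaf is a countable union of plaques. By Proposition 3.3(c),(d) and Fubini's theorem, the conditional measures of $m$ on the plaques of a box are equivalent to $\mu^u$.

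We first show that an $m$-null Borel set $X$ is $\mu^u_x$-null on the whole leaf $W^u(x)$, for a.e. $x$. Let $X'$ be the union of the plaques that meet $X$ in positive $\mu^u$-measure. By Proposition 3.3(c),(d) and Fubini's theorem, $X'$ is again a null Borel set, so the operation can be iterated. Plaques are leafwise open and $\mu^u$ has full support, so $X''$ contains every plaque that meets $X'$, and likewise at later stages. Since leaves are connected, the null set $X'\cup X''\cup\cdots$ contains every leaf on which $X$ has positive measure. This proves the claim.

Now let $\eta$ be the partition of one box into plaques. A leaf contains only countably many atoms of $\eta$, and only countably many atoms of $\xi$ of positive $\mu^u$-measure. Thus, modulo a null set, $\xi\vee\eta$ divides each atom of either partition into countably many pieces. For a.e. $x$ in the box, $m_x^{\xi\vee\eta}$ is therefore the normalized restriction to $\xi(x)\cap\eta(x)$ of both $m^\xi_x$ and $m^\eta_x$.

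It follows that every $y$ outside some null Borel set $X$ lies in a plaque on which $m^\xi_y$ and $\mu^u_y|\xi(y)$ are equivalent. Both measures depend only on the atom $\xi(y)$. Hence $m^\xi_x$ and $\mu^u_x$ are equivalent on $\xi(x)\setminus X$. For a.e. $x$, both give $X$ measure zero. ∎

## 4. Uniqueness of the equilibrium state

**Proposition 4.1.** *The measure $m$ is ergodic.*

*Proof.* Let $g$ be Lipschitz and put $g^\pm=\limsup_n\frac1n\sum_{j<n}g\circ f^{\pm j}$. By (2.1), $g^-$ is constant along unstable leaves and $g^+$ is Lipschitz along center-stable leaves. By Birkhoff's theorem, $g^+=g^-$ almost everywhere.

In any box, Proposition 3.3(d) and Fubini's theorem give $a_0$ such that $g^-(a_0,b)=g^+(a_0,b)$ for $\mu^{cs}$-a.e. $b$. Hence $g^-(a,b)=g^+(a_0,b)$ almost everywhere in the box. The right side is continuous on the box and constant on its unstable plaques.

Since $m$ has full support, these continuous versions of $g^-$ agree on overlaps. They define a continuous function on $M$ that is constant along unstable leaves, and so is constant by minimality. Lipschitz functions are dense in $L^1(m)$, so $m$ is ergodic. ∎

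The next lemma bounds the pressure of a perturbed potential using a single time $n$. The constant $C_\epsilon$ may blow up as $\epsilon\to0$, but this will not matter.

**Lemma 4.2.** *For every small $\epsilon>0$ there is $C_\epsilon$ such that, for all $n\ge1$, all $L\ge0$ and all $L$-Lipschitz $g$,*
$$e^{\,n(P_{\rm top}(\varphi+g)-P)}\le C_\epsilon\,e^{2nL\epsilon}\int e^{S_ng}\,dm.$$

*Proof.* Take $3\epsilon$ smaller than $\epsilon_0$ and than the scale in Definition 1.1. Put $\psi=\varphi+g$. Let $E$ be a maximal $(\epsilon,n)$-separated set, and put
$$\Lambda=\sum_{x\in E}\ \sup_{D(x,\epsilon,n)}e^{S_n\psi}.$$

We first show that $nP_{\rm top}(\psi)\le\log\Lambda$. Let $F$ be $(\delta,kn)$-separated, with $\delta<\epsilon$. Assign to each $y\in F$ an itinerary $(x_0,\dots,x_{k-1})\in E^k$ with $f^{jn}y\in D(x_j,\epsilon,n)$. If $y'$ has the same itinerary as $y$, then $y'\in D(y,2\epsilon,kn)$ and
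$$D(y',\delta/2,kn)\subset D(y,3\epsilon,kn).$$
By Proposition 3.4 and the Bowen property, the smaller ball has at least a fraction $1/C(\delta,\epsilon)$ of the measure of the larger one. The smaller balls are disjoint, so at most $C(\delta,\epsilon)$ points of $F$ share an itinerary. Hence
$$\sum_{y\in F}e^{S_{kn}\psi(y)}\le C(\delta,\epsilon)\,\Lambda^k.$$
Letting $k\to\infty$ and then $\delta\to0$ gives $nP_{\rm top}(\psi)\le\log\Lambda$.

It remains to bound $\Lambda$. For $y\in D(x,\epsilon,n)$ and $z\in D(x,\epsilon/2,n)$,
$$S_n\psi(y)\le S_n\varphi(x)+K+S_ng(z)+2nL\epsilon.$$
Exponentiate, integrate in $z$, and apply the lower bound of Proposition 3.4. This gives
$$\sup_{D(x,\epsilon,n)}e^{S_n\psi}\le C_\epsilon\, e^{nP+2nL\epsilon}\int_{D(x,\epsilon/2,n)}e^{S_ng}\,dm.$$
The balls $D(x,\epsilon/2,n)$, $x\in E$, are disjoint. Summing over $E$ proves the lemma. ∎

**Proposition 4.3.** *We have $P=P_{\rm top}(\varphi)$, and $m$ is the only equilibrium state.*

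*Proof.* Lemma 4.2 with $g=0$ and $n\to\infty$ gives $P_{\rm top}(\varphi)\le P$. Let $\mathcal A$ be a finite Borel partition with atoms of diameter less than $\epsilon_0$. The atom of $\mathcal A_n=\bigvee_{j<n}f^{-j}\mathcal A$ containing $x$ lies in $D(x,\epsilon_0,n)$. So by Proposition 3.4,
$$H_m(\mathcal A_n)=\int-\log m(\mathcal A_n(x))\,dm(x)\ge nP-n\int\varphi\,dm-C.$$
Hence $h_m(f)+\int\varphi\,dm\ge P$. By the variational principle, $P=P_{\rm top}(\varphi)$ and $m$ is an equilibrium state.

Let $\nu$ be any equilibrium state, let $g$ be $1$-Lipschitz, and let $t>0$. The variational principle gives $P_{\rm top}(\varphi+\frac tng)\ge P+\frac tn\int g\,d\nu$. Applying Lemma 4.2 to $\frac tng$, we obtain
$$e^{t\int g\,d\nu}\le C_\epsilon\,e^{2t\epsilon}\int e^{tS_ng/n}\,dm.$$
As $n\to\infty$, the last integral tends to $e^{t\int g\,dm}$, by ergodicity and bounded convergence. Therefore
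$$\int g\,d\nu\le\int g\,dm+2\epsilon+\frac{\log C_\epsilon}{t}.$$
Let $t\to\infty$ and then $\epsilon\to0$. Applying the result to $g$ and to $-g$ shows that $\nu=m$. ∎

*Proof of Theorem A.* By Lemma 2.2(a), $\varphi$ has the Bowen property. Propositions 3.3–3.5 and 4.3 give items 1 and 6, and items 2–5 for $\mu^u$ and $\mu^{cs}$.

Now consider $f^{-1}$ with the potential $\varphi\circ f^{-1}$. This potential has the Bowen property for $f^{-1}$, and the unstable foliation $\mathcal F^s$ of $f^{-1}$ is minimal by Lemma 2.1. The same propositions therefore give families $\mu^s,\mu^{cu}$ and an equilibrium state. By the variational principle, the two systems have the same pressure and the same equilibrium states. So the new equilibrium state is $m$, and items 2, 4 and 5 follow. Finally, Proposition 3.3(b) for $f^{-1}$ reads
$$f_*\mu^s_x=e^{P-\varphi\circ f^{-1}}\mu^s_{fx},\qquad f_*\mu^{cu}_x=e^{\varphi\circ f^{-1}-P}\mu^{cu}_{fx}.$$
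Applying $f_*^{-1}$ gives the rest of item 3. ∎

## 5. The SRB case and concluding remarks

*Proof of Theorem A′.* Suppose that some measure satisfies item 6. If $y\in D(x,\epsilon,n)$, then $D(y,\epsilon,n)\subset D(x,2\epsilon,n)$. So $S_n\varphi(y)-S_n\varphi(x)\le\log\big(b(2\epsilon)/a(\epsilon)\big)$. By symmetry, $\varphi$ has the Bowen property.

Conversely, assume the Bowen property, so that Theorem A applies. The leaf volume satisfies $f_*^{-1}\mathrm{Leb}=e^{-\varphi}\mathrm{Leb}$ and $\mathrm{Leb}(W^u(x,\delta))\asymp_\delta1$. The computation (3.5) therefore gives $\mathrm{Leb}(U_n(x,\delta))\asymp_\delta e^{S_n\varphi(x)}$.

Let $Q$ be a compact subset of an unstable leaf, and let $Q_n$ be its leafwise $\lambda^n$-neighborhood. Choose $Y\subset Q$ such that $f^nY$ is a maximal $1$-separated subset of $f^nQ$ for $d^u$. The sets $U_n(y,1)$, $y\in Y$, cover $Q$. The sets $U_n(y,\frac12)$ are disjoint and lie in $Q_n$. Comparing their measures gives
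$$\mu^u(Q)\le Ce^{-nP}\,\mathrm{Leb}(Q_n),\qquad \mathrm{Leb}(Q)\le Ce^{nP}\mu^u(Q_n),$$
with $C$ independent of $Q$ and $n$. Taking $Q$ to be a closed disc forces $P=0$. Letting $n\to\infty$ for general $Q$ then gives $\mu^u\asymp\mathrm{Leb}$. So $\mathrm{Leb}$ can replace $\mu^u$ in items 2–5. ∎

**Remark 5.1.** The geometric potential does have the Bowen property when the center isometry is an Anosov element $f=\alpha(g)$ of a locally free $\mathcal C^2$ action $\alpha$ of a Lie group. In that case the powers of $\mathrm{Ad}(g)$ are bounded, and
$$f^n\circ\alpha(\exp X)=\alpha(\exp \mathrm{Ad}(g)^nX)\circ f^n.$$
All these maps preserve $E^{cs}$. Taking determinants on $TM/E^{cs}$ bounds the variation of $S_n\varphi$ on center plaques, uniformly in $n$. Since $\varphi$ is Hölder when computed in a smooth metric, the proof of Lemma 2.2(a) applies.

**Remark 5.2.** For geometric potentials without the Bowen property, we make no claim about items 1–5 of [CRH, Theorem A′].

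## Appendix: Proof of Theorem B

Let $\Sigma$ be the unit tangent bundle of a closed hyperbolic surface, and let $\gamma\subset\Sigma$ be a closed orbit of the geodesic flow, of period $\ell$. The time-$\ell$ map $G$ is a topologically mixing center isometry that fixes $\gamma$ pointwise.

Let $A$ be a hyperbolic automorphism of $\mathbb T^2$ with unstable eigenvalue $\chi>1$. Let $\phi^t$ be a smooth flow on $\mathbb T^2$ that fixes $0$ and has $D_0\phi^t=e^t\,\mathrm{Id}$. Choose a smooth, $\mathcal C^1$-small function $\tau:\Sigma\to\mathbb R$ that is not constant on $\gamma$. On $M=\Sigma\times\mathbb T^2$ define
$$f(v,x)=\big(Gv,\ \phi^{\tau(v)}(Ax)\big).$$

*The map is a center isometry.* It is $\mathcal C^1$-close to $f_0=G\times A$. So it is partially hyperbolic, its splitting is close to that of $f_0$, and its center rates are close to $1$. The projection $\pi:M\to\Sigma$ satisfies $\pi\circ f=G\circ\pi$. The projection of a center vector of $f$ therefore grows slowly under both positive and negative powers of $DG$, and so lies in $E^c_G$. By closeness of the splittings, $D\pi$ is injective on $E^c_f$.

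Give $E^c_f$ the norm $\|D\pi(\cdot)\|$, keep the norms on $E^s_f$ and $E^u_f$, and declare the three bundles orthogonal. In this continuous metric, $Df|E^c_f$ is isometric.

*The strong foliations are minimal.* Write $\phi^{\tau(v)}(Ax)=Ax+q(v,x)$, where $q:M\to\mathbb R^2$ is $\mathcal C^1$-small. A map $H(v,x)=(v,x+h(v,x))$ satisfies $f\circ H=H\circ f_0$ provided that
$$h(f_0(v,x))-Ah(v,x)=q\big(v,x+h(v,x)\big).$$
Since $A$ is hyperbolic, the left side defines an invertible linear operator on $C(M,\mathbb R^2)$. The right side is Lipschitz in $h$ with a small constant. As in the usual proof of structural stability, the contraction principle gives a solution.

The map $H$ is homotopic to the identity, hence onto. Thus $f$ is a factor of the topologically mixing map $f_0$, and is itself mixing. By Lemma 2.1, both strong foliations are minimal.

*The Bowen property fails.* For $v\in\gamma$, the point $(v,0)$ is fixed by $f$, with derivative $D_vG\oplus e^{\tau(v)}A$. Hence, in any metric, the geometric potential satisfies
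$$\varphi(v,0)=-\ell-\log\chi-\tau(v).$$
Since $\gamma$ is connected and $\tau$ is not constant on it, there are arbitrarily close fixed points at which $\varphi$ takes different values. The difference of their Birkhoff sums grows linearly. ∎
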